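# A Minimum-Distance Proof of the Frame Error Rate Bounds for the Basis-Finding Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The basis-finding algorithm (BFA) of He and Cai decodes a fountain code when some received symbols are wrong. For random fountain codes, their main result gives the exact probability of an event on which the BFA succeeds, together with two explicit lower bounds. Their proof follows the basis as it is built, using a three-index dynamic program. We give a shorter proof that does not follow the basis. When the error patterns are linearly independent, the event says just that the correct symbols define a code of minimum distance at least two. Removing one row of the generator matrix gives a two-term recursion for its probability, and both bounds follow from this recursion. The proof covers all parameters and every choice of basis, and it reduces the cost of the exact formula from $O(mn^3)$ to $O(mn)$ operations.

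**Index Terms.** Basis-finding algorithm, DNA-based data storage, fountain codes, frame error rate, minimum distance.

## I. Introduction

A fountain code [1] sends random linear combinations of $n$ source symbols. In DNA-based data storage it can serve as the outer code, with one combination stored in each strand [2]. The inner decoder occasionally accepts a wrong strand, so the outer decoder must solve $m$ linear equations of which an unknown subset is false.

He and Cai [3] proposed the basis-finding algorithm (BFA) for this task. Their main theoretical result is an upper bound on its frame error rate (FER) for random fountain codes, given in three forms [3, Theorems 4–6]: an exact formula for the probability of a sufficient event $G$, a simpler sum, and a closed form. The last form shows that the BFA can approach the rate available when the wrong symbols are known. A later paper [4] determines the capacity of a more general channel using a different decoder, and uses the BFA as a benchmark. We know of no other proof of the bounds in [3].

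The proof in [3] records, after each correct symbol, the size of the current basis and the number of its elements that have not yet been used. This leads to a three-index recursion with an inner binomial sum. The explicit bounds require a separate argument, which splits the symbols into two groups.

We replace these steps with two short lemmas. One identifies $G$ with a minimum-distance condition that involves neither the basis nor the order of the symbols. The other shows that the probability of this condition obeys the usual recursion for full rank, with one extra factor. The exact formula and both bounds follow. Since the basis plays no role, the result also holds for the two reordered implementations of the BFA, which the analysis in [3] excludes.

Both lemmas have precedents. Decoding linearly independent errors by elimination goes back to Metzner and Kapturowski [5]. Our distance condition is the generator-matrix form of the "$(t+1)$-independence" condition stated for their decoder by Holzbaur, Puchinger and Wachter-Zeh [6]; see [7] for related random-coding estimates. After normalization, our recursion is that of Carlitz's $q$-Stirling numbers [8] at $q=2$, which are known to count loopless binary matroids [9, Section 2.3]. From [3] we keep the event $G$, the conditioning on the number of correct symbols, and the use of Hoeffding's inequality. That inequality is the only result we use without proof.

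Section II proves the recursion, and Section III fixes the model. Section IV describes the BFA and proves the distance criterion. Section V derives the main theorem, and Section VI concludes. The appendices recover two further formulas related to [3] and are not needed for the main theorem.

*Notations:* Vectors and matrices are over $\mathbb F_2$, and $\mathrm{wt}(\cdot)$ is the Hamming weight. Lists of vectors are indexed, so repeated vectors count as different members.

## II. Preliminaries

For $\mathbf M\in\mathbb F_2^{i\times n}$, let
$$
d(\mathbf M):=\min\{\mathrm{wt}(\mathbf M\mathbf x):\mathbf x\in\mathbb F_2^n,\ \mathbf x\ne\mathbf 0\},
$$
with $d(\mathbf M)=\infty$ if $n=0$. Thus $d(\mathbf M)\ge1$ means that $\mathbf M$ has rank $n$, and then $d(\mathbf M)$ is the minimum distance of the code spanned by its columns. For uniformly random $\mathbf M$, put
$$
P_{rk}(i,n):=\mathbb P(d(\mathbf M)\ge1),\qquad Q(i,n):=\mathbb P(d(\mathbf M)\ge2).
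$$
Both equal $1$ if $n=0$, and both equal $0$ if $i<n$.

**Lemma 1.** For $i\ge n\ge1$,
$$
P_{rk}(i,n)=2^{-n}P_{rk}(i-1,n)+(1-2^{-n})\,P_{rk}(i-1,n-1),\tag{1}
$$
$$
Q(i,n)=2^{-n}Q(i-1,n)+(1-2^{-n})(1-2^{n-i})\,Q(i-1,n-1).\tag{2}
$$
Consequently, for all integers $i\ge h\ge0$ and $n\ge0$,
$$
Q(i,n)\ge(1-2^{-h})^n\,P_{rk}(i-h,n).\tag{3}
$$

*Proof:* Condition on the first row of $\mathbf M$. With probability $2^{-n}$ it is zero, and deleting it does not change $d(\mathbf M)$. Otherwise, multiply $\mathbf M$ on the right by an invertible matrix that takes this row to $(1,0,\dots,0)$. This preserves $d(\mathbf M)$ and the distribution of the other rows. We may therefore write
$$
\mathbf M=\begin{bmatrix}1&\mathbf 0\\ \mathbf v&\mathbf M'\end{bmatrix}
$$
with $\mathbf v$ and $\mathbf M'$ independent and uniform. The words $\mathbf M\mathbf x$ with $\mathbf x\neq\mathbf 0$ are $(0,\mathbf M'\mathbf x')$ with $\mathbf x'\ne\mathbf 0$, and $(1,\mathbf v+\mathbf M'\mathbf x')$ with $\mathbf x'$ arbitrary.

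Hence $d(\mathbf M)\ge1$ iff $d(\mathbf M')\ge1$, which gives (1). Likewise, $d(\mathbf M)\ge2$ iff $d(\mathbf M')\ge2$ and $\mathbf v$ is outside the column space of $\mathbf M'$. When $d(\mathbf M')\ge2$, that space contains $2^{n-1}$ of the $2^{i-1}$ possible vectors $\mathbf v$, which gives (2).

For (3), fix $h$, put $\lambda=1-2^{-h}$, and induct on $i$. The claim is trivial if $n=0$ or $i-h<n$, and this covers $i=h$. Otherwise $1-2^{n-i}\ge\lambda$, so (2), the induction hypothesis and (1) give
$$
Q(i,n)\ge\lambda^n\big[2^{-n}P_{rk}(i-h-1,n)+(1-2^{-n})P_{rk}(i-h-1,n-1)\big]=\lambda^nP_{rk}(i-h,n).\quad\blacksquare
$$

We also need two standard formulas. Let $P^*_{rk}(l,t)$ be the probability that $t$ vectors, drawn independently and uniformly from $\mathbb F_2^l\setminus\{\mathbf 0\}$, are linearly independent. It is $0$ for $t>l$. Choosing each vector (or column) outside the span of the earlier ones gives, for $n\le i$ and $t\le l$,
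$$
P_{rk}(i,n)=\prod_{j=0}^{n-1}(1-2^{j-i})\ge1-2^{n-i},\qquad
P^*_{rk}(l,t)=\prod_{j=0}^{t-1}\frac{2^l-2^j}{2^l-1}\ge1-2^{t-l}.\tag{4}
$$

## III. System Model

We use the model analyzed in [3]. Fix positive integers $n,l,m$, a probability $p\in(0,1]$, and a source matrix $\mathbf X\in\mathbb F_2^{n\times l}$. The decoder receives the $m$ symbols
$$
(\mathbf a_j,\mathbf y_j)\in\mathbb F_2^{n+l},\qquad \mathbf y_j=\mathbf a_j\mathbf X+\mathbf s_j,\qquad j=1,\dots,m.
$$
Each row vector $\mathbf a_j$ is uniform on $\mathbb F_2^n$. Each *error pattern* $\mathbf s_j$ is zero with probability $p$, and is otherwise uniform on $\mathbb F_2^l\setminus\{\mathbf 0\}$. All the $\mathbf a_j$ and $\mathbf s_j$ are drawn independently.

A symbol is *correct* if its error pattern is zero. We write $\mathbf A_c$ for the matrix whose rows are the vectors $\mathbf a_j$ of the correct symbols.

## IV. Basis-Finding Algorithm

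The BFA [3] has three steps.

1. Choose, from the received symbols, a basis $B$ of their span. Each symbol outside $B$ is a unique sum of elements of $B$, called its *linear representation* (LR). The *score* of a basis element is the number of these LRs in which it occurs.
2. If, for some threshold $N^*\ge0$, exactly $n$ basis elements have score at least $N^*$, select them. Otherwise declare failure.
3. Solve the selected equations $\mathbf a_j\hat{\mathbf X}=\mathbf y_j$. Decoding succeeds if $\mathbf X$ is their unique solution.

The *straightforward implementation* scans the symbols in order and keeps each one that is outside the span of its predecessors. The sorted-weight and triangulation-based implementations reorder the symbols first. The next lemma is deterministic and applies to all three.

**Lemma 2.** Suppose that the error patterns of the incorrect symbols are linearly independent. Then the following hold for every choice of $B$.

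(a) $B$ consists of all the incorrect symbols, each with score $0$, together with a basis of the correct symbols.

(b) $B$ has $n$ correct elements, all with positive score, iff $d(\mathbf A_c)\ge2$. In that case the BFA succeeds.

*Proof:* Call a member of a list of vectors *isolated* if it is outside the span of the other members, or equivalently, if it belongs to no sublist with sum zero. A received symbol is isolated iff it is a basis element of score $0$. Indeed, an LR together with the symbol it represents has sum zero. Conversely, if $\mathbf b\in B$ has score $0$, then all other symbols lie in the span of $B\setminus\{\mathbf b\}$.

The linear map $(\mathbf a,\mathbf y)\mapsto\mathbf y+\mathbf a\mathbf X$ sends each symbol to its error pattern. By hypothesis, a sublist with sum zero therefore contains no incorrect symbol. So the incorrect symbols are isolated, which proves (a). It also follows that a correct symbol is isolated iff its row is isolated among the rows of $\mathbf A_c$.

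By (a), $B$ has $n$ correct elements iff $d(\mathbf A_c)\ge1$. A row of $\mathbf A_c$ is isolated iff some linear functional is $1$ on that row and $0$ on all the others. Hence some correct basis element has score $0$ iff some word $\mathbf A_c\mathbf x$ has weight $1$. This proves the equivalence in (b). When it holds, the threshold $N^*=1$ selects $n$ independent correct equations, and they determine $\mathbf X$. $\blacksquare$

## V. Error-Correction Performance Analysis

We use the following events, named as in [3].

- $E$: the basis has $n$ correct elements.
- $E_1$: the correct symbols have rank $n$.
- $E_3$: the error patterns of the incorrect symbols are linearly independent.
- $F$: every correct basis element has a score that is positive and exceeds the score of every incorrect basis element.
- $G:=E_1\cap E_3\cap F$.

The probability that exactly $i$ symbols are correct and $E_3$ holds is
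$$
w_i:=\binom mi p^i(1-p)^{m-i}P^*_{rk}(l,m-i).
$$
All sums written $\sum_i$ below run over $\max(n,m-l)\le i\le m$.

### A. Analysis of $\mathbb P(G)$

The following is the main theorem. Its three formulas give Theorems 4, 5 and 6 of [3], respectively.

**Theorem 1.** For any rule that chooses the basis, we have $\mathrm{FER}\le1-\mathbb P(G)$ and
$$
\mathbb P(G)=\sum_i w_i\,Q(i,n),\tag{5}
$$
where $Q$ is given by (2). Moreover,
$$
\mathbb P(G)\ge\sum_i w_i\max_{0\le h\le i-n}P_{rk}(i-h,n)(1-2^{-h})^n.\tag{6}
$$
If $\epsilon\in(0,p)$ and $\nu:=\lceil(p-\epsilon)m\rceil$ satisfies $\nu>n$ and $m-\nu<l$, then
$$
\mathbb P(G)\ge(1-e^{-2\epsilon^2m})(1-2^{m-\nu-l})\max_{0\le h\le\nu-n}(1-2^{n-\nu+h})(1-2^{-h})^n.\tag{7}
$$
Both maxima are over integers $h$.

*Proof:* By Lemma 2,
$$
G=E_3\cap\{d(\mathbf A_c)\ge2\},
$$
and the BFA succeeds on this event. Condition on the error patterns. They determine $E_3$, and if $i$ of them are zero, then $\mathbf A_c$ is a uniform $i\times n$ matrix. This gives (5), and (3) then gives (6).

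For (7), fix $h$ and keep only the terms of (6) with $i\ge\nu$. By (4), these terms satisfy
$$
P^*_{rk}(l,m-i)\ge1-2^{m-\nu-l},\qquad P_{rk}(i-h,n)\ge1-2^{n-\nu+h}.
$$
Hoeffding's inequality [10] states that a binomial variable with parameters $(m,p)$ is at most $(p-\epsilon)m$ with probability at most $e^{-2\epsilon^2m}$. The binomial weights of the retained terms thus sum to at least $1-e^{-2\epsilon^2m}$. $\blacksquare$

Evaluating (5) through (2) takes $O(mn)$ arithmetic operations, compared with $O(mn^3)$ in [3].

For large parameters, even Lemma 1 can be skipped.

**Corollary 1.** Under the hypotheses of (7),
$$
\mathrm{FER}\le e^{-2\epsilon^2m}+2^{m-\nu-l}+(\nu+1)2^{n-\nu}.\tag{8}
$$

*Proof:* The first term bounds the probability of fewer than $\nu$ correct symbols. Given at least $\nu$ correct symbols, the second bounds the probability that $E_3$ fails. For each nonzero $\mathbf x$, the first $\nu$ entries of $\mathbf A_c\mathbf x$ are then uniform, so they have weight at most $1$ with probability $(\nu+1)2^{-\nu}$. Sum over $\mathbf x$ and apply Lemma 2. $\blacksquare$

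With overhead $k=\nu-n$, the last term of (8) is $(\nu+1)2^{-k}$, whereas the maximum in (7) falls short of $1$ by at least $2^{-k/2}$. For small $k$, however, (8) can be vacuous when (7) is not.

Now take $m=\lceil(1+\epsilon)n/(p-\epsilon)\rceil$ and $l=m-\nu+\lceil\epsilon n\rceil$. As $n\to\infty$, (8) gives
$$
\mathrm{FER}\le e^{-2\epsilon^2m}+(m+2)2^{-\epsilon n}\to0,\qquad\text{while}\qquad \frac nm\to\frac{p-\epsilon}{1+\epsilon}.
$$
So the rate per payload bit can be made arbitrarily close to $p$, which is the capacity when the incorrect symbols are marked as erasures. This is the achievability statement of [3].

### B. Analysis of $\mathbb P(E)$

For completeness, we also recover the companion results of [3]. If the BFA succeeds, then all $n$ selected symbols are correct. Hence $\mathrm{FER}\ge1-\mathbb P(E)$.

Lemma 2(a) gives $E_1\cap E_3\subseteq E$. The proof of Theorem 1, with $P_{rk}$ in place of $Q$, therefore yields
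$$
\mathbb P(E)\ge\mathbb P(E_1\cap E_3)=\sum_iw_iP_{rk}(i,n)\ge(1-e^{-2\epsilon^2m})(1-2^{m-\nu-l})(1-2^{n-\nu}),
$$
where the last step assumes the hypotheses of (7). These are Theorems 2 and 3 of [3].

The exact value of $\mathbb P(E)$ depends on how the basis is chosen. Put $\alpha=p2^{-n}$ and $\beta=(1-p)/(2^{n+l}-2^n)$.

**Theorem 2** ([3, Theorem 1])**.** For the straightforward implementation, $\mathbb P(E)=\sum_{e=0}^lP_E(m,n,e)$, where, for $i\ge1$, $0\le c\le n$ and $0\le e\le l$,
$$
\begin{aligned}
P_E(i,c,e)={}&\big[\alpha2^c+\beta(2^{c+e}-2^c)\big]P_E(i-1,c,e)\\
&+\alpha(2^n-2^{c-1})P_E(i-1,c-1,e)\\
&+\beta(2^{n+l}-2^{n+e-1})P_E(i-1,c,e-1).
\end{aligned}
$$
Here $P_E(0,0,0)=1$. All other entries with $i=0$, and all entries with a negative index, are $0$.

*Proof:* See Appendix A, which condenses the argument of [3]. $\blacksquare$

### C. Remarks

Three points complete the comparison between Theorem 1 and the statements in [3].

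First, the exact formula in [3] contains an entry $P_G(i,n,0)$ of a three-index table, and the recursion there serves to compute that entry. By Lemma 2, the entry equals $Q(i,n)$. No information is lost by using (2) instead, since Appendix B expresses the whole table through $Q$.

Second, the maxima in [3, Theorems 5 and 6] run only over $h\in\{\lfloor\hat h\rfloor,\lceil\hat h\rceil\}$. Here $2^{\hat h}$ is the positive root of $z^2+(n-1)z=n2^k$, with $k=i-n$ and $k=\nu-n$, respectively. This root lies in $[1,2^k]$, so both values of $h$ are included in (6) and (7).

Third, the definition of $F$ in [3] does not explicitly require positive scores. Given $E_3$, this matters only when all $m$ symbols are correct. The formula in [3, Theorem 4] corresponds to the definition used here. Without positivity, $\mathbb P(G)$ increases by exactly $p^m\big(P_{rk}(m,n)-Q(m,n)\big)$, and the BFA succeeds on the added event with $N^*=0$. Every bound above holds under either definition.

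## VI. Conclusions and Remarks

The success event analyzed by He and Cai consists of two conditions: the error patterns are linearly independent, and the correct symbols define a code of minimum distance at least two. Their exact formula and both explicit bounds then follow from removing one row of a random matrix, and they hold for every implementation of the BFA. Lemma 2 uses no randomness, so it also applies to LT codes and to other error distributions. In those settings it remains to estimate the probabilities of the same two conditions.

## Appendix A: Proof of Theorem 2

Let $V=\{(\mathbf a,\mathbf a\mathbf X):\mathbf a\in\mathbb F_2^n\}$. A received symbol takes each value in $V$ with probability $\alpha$, and each other value with probability $\beta$.

Let $U$ be the span of the symbols scanned so far, and let the current basis have $c$ correct and $e$ incorrect elements. The gap $\dim(U\cap V)-c$ starts at $0$. The next symbol has one of four effects:

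- In $U$, it changes nothing.
- In $V\setminus U$, it raises $c$ by one and preserves the gap.
- Outside $U+V$, it raises $e$ by one and preserves the gap.
- Anywhere else, it increases the gap.

The gap never decreases, and $c=n$ forces it to be $0$. Let $P_E(i,c,e)$ be the probability of having counts $(c,e)$ and gap $0$ after $i$ symbols. In such a state, $|U|=2^{c+e}$, $|U\cap V|=2^c$ and $|U+V|=2^{n+e}$. The first three cases give the three terms of the recursion. $\blacksquare$

## Appendix B: The Auxiliary Table of [3]

By the first paragraph of the proof of Lemma 2, the quantity $P_G(i,r,r_0)$ of [3] is the probability that a uniform $i\times n$ matrix has rank $r$ and exactly $r_0$ isolated rows. It vanishes for $r>i$. For $0\le r_0\le r\le\min(i,n)$ and $s=r-r_0$,
$$
P_G(i,r,r_0)=\binom i{r_0}\binom ns_{\!2}\,2^{(s-n)(i-r_0)}\,Q(i-r_0,s)\,P_{rk}(n-s,r_0),
$$
where $\binom ns_2$ is the number of $s$-dimensional subspaces of $\mathbb F_2^n$.

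To see this, choose the positions of the isolated rows and the span $W$ of the other rows, which has dimension $s$. The other rows must lie in $W$, and they must span $W$ with none of them isolated. The chosen rows must be independent modulo $W$. These three requirements give the last three factors. $\blacksquare$
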